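\documentclass{article}
\usepackage{amssymb,amsmath}

\newcounter{punct}[section]
\renewcommand{\thepunct}{\arabic{section}.\arabic{punct}}
\newcommand{\punct}{\refstepcounter{punct}\thepunct. }
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\sm}{\smallskip}
\newcommand{\F}{\mathbb F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\begin{center}
{\bf\Large Non-existence of infinite

\medskip

countably categorical translation planes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small It is an old question whether an infinite projective plane can be
$\omega$-categorical. We give a negative answer for all translation planes and
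their duals, and also for translation generalized quadrangles. The question for
arbitrary planes remains open. The answer follows from a theorem on finite planes:
any translation plane of order $q$ contains five points generating a subplane of
order at least $(\frac14-o(1))\log q/\log\log q$.}

\section{Introduction}

{\bf\punct Notation and definitions.\label{ss:def}}
a) {\sc Planes, quadrangles, and closed sets.}
A {\it generalized $n$-gon} is a system of points and lines whose incidence graph
has diameter $n$, girth $2n$, and all valencies $\ge3$. We need the cases $n=3$
({\it projective planes}) and $n=4$ ({\it generalized quadrangles}). Both points
and lines are called {\it elements}.

Two elements at distance $<n$ are joined by a unique shortest path. A set of
elements is {\it closed} if it contains this path whenever it contains the ends.
Denote by $\langle S\rangle$ the closed set generated by $S$. In a plane,
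$\langle S\rangle$ is obtained from $S$ by repeatedly joining points and
intersecting lines. If it contains a {\it frame} (four points, no three of which
are collinear), then it is a {\it subplane}. A finite plane has {\it order} $q$ if
its lines have $q+1$ points.

A polygon is {\it uniformly locally finite} if there is a function
$f:\mathbb N\to\mathbb N$ such that
\begin{equation}
|S|\le k\quad\Longrightarrow\quad|\langle S\rangle|\le f(k).
\label{eq:ulf}
\end{equation}

\sm

b) {\sc Countably categorical structures.}
By the Ryll-Nardzewski theorem, a countable structure is {\it $\omega$-categorical}
if and only if for each $k$ its automorphism group has finitely many orbits on
$k$-tuples, see \cite{Cam}. This property passes to any polygon interpretable in
the structure.

{\it An $\omega$-categorical polygon is uniformly locally finite.} Indeed, an
automorphism fixing $s_1,\dots,s_k$ fixes each $x\in\langle s_1,\dots,s_k\rangle$.
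So the tuples $(s_1,\dots,s_k,x)$ lie in pairwise different orbits, and we can take
for $f(k)$ the number of orbits on $(k+1)$-tuples.

\sm

c) {\sc Translation planes.}
Let $(P,\ell)$ be a {\it flag} of a plane, i.e., $P\in\ell$. A
{\it $(P,\ell)$-elation} is a collineation fixing all points of $\ell$ and all lines
through $P$. The plane is {\it $(P,\ell)$-transitive} if for any points
$x,y\notin\ell$ lying on a line through $P$ some $(P,\ell)$-elation sends $x$ to
$y$. A {\it translation plane} is a plane that is $(P,\ell_\infty)$-transitive for
all points $P$ of some line $\ell_\infty$.

Andr\'e \cite{And} showed that translation planes admit the following description,
see also \cite{Dem}, Sect.~3.1. Take an abelian group $T$ and nonzero subgroups
$A_i$, where $i\in I$, $|I|\ge3$, such that
\begin{equation}
T=A_i\oplus A_j\quad\text{for $i\ne j$},\qquad T=\bigcup_{i\in I}A_i.
\label{eq:spread}
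\end{equation}
The points are the elements of $T$ and of $I$. The lines are the cosets $t+A_i$,
each completed by the point $i$, and the line $\ell_\infty=I$.

\sm

d) {\sc Translation quadrangles.}
A generalized quadrangle is a {\it translation quadrangle} if it has a point
$\infty$ and an abelian group $T$ of automorphisms that fixes each line through
$\infty$ and is simply transitive on the points not collinear with $\infty$.

We use the usual coset model, see \cite{PT}, Chapter~8; it does not require
finiteness. Identify the points not collinear with $\infty$ with $T$, and denote by
$I$ the set of lines through $\infty$. For $i\in I$ a unique line through $0$ meets
$i$. Let $A_i$ be the stabilizer of this line and $B_i$ the stabilizer of the point
of intersection, so $0\ne A_i\subset B_i$. Then:

\sm

$\bullet$ the points are the elements $t\in T$, the cosets $t+B_i$, and $\infty$;

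$\bullet$ the lines are the cosets $t+A_i$ and the elements $i\in I$;

$\bullet$ the line $t+A_i$ is incident with its elements and with the point
$t+B_i$; the line $i$ is incident with $\infty$ and with all points $t+B_i$.

\sm

The axioms of a quadrangle say that
\begin{align}
&T=B_i\oplus A_j&&\text{for $i\ne j$;}\label{eq:K1}\\
&\text{the sum $A_i+A_j+A_k$ is direct}&&\text{for distinct $i$, $j$, $k$;}\label{eq:K2}\\
&T=B_i\cup\bigcup\nolimits_{j\ne i}(A_i+A_j)&&\text{for each $i$.}\label{eq:K3}
\end{align}
Here (\ref{eq:K2}) is the absence of triangles. We get (\ref{eq:K1}) by projecting
the points $t+B_i$ to the line $A_j$, and (\ref{eq:K3}) by projecting the points $t$
to the line $A_i$.

\sm

{\bf\punct Preliminary remarks.}
The topic of this paper is the following problem, see \cite{Cam}, \cite{Ike}.

\begin{question}\label{q:main}
Is there an infinite $\omega$-categorical projective plane?
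\end{question}

Such a plane cannot be $\omega$-stable. By Zilber and by Cherlin, Harrington, and
Lachlan \cite{CHL}, there are not even $\omega$-stable $\omega$-categorical
pseudoplanes. Hrushovski constructed a stable $\omega$-categorical pseudoplane (see
\cite{Wag}), and Baldwin \cite{Bal} used his method to obtain an
$\aleph_1$-categorical non-Desarguesian plane. However, Ikeda \cite{Ike} showed
that Hrushovski's construction does not produce an $\omega$-categorical plane.

It is also well known that such a plane cannot be Desarguesian. Otherwise the
multiplicative group of its skew field would have bounded exponent, and the skew
field would be finite. This argument relies on the associativity of multiplication.
A general translation plane is coordinatized by a quasifield, whose multiplication
need not be associative and is distributive on one side only.

\sm

{\bf\punct The statement.}
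We answer Question \ref{q:main} for translation planes, without any assumptions of
stability.

\begin{theorem}\label{th:main}
{\rm a)} A uniformly locally finite translation plane is finite. In particular, no
infinite translation plane or dual translation plane is $\omega$-categorical or
interpretable in an $\omega$-categorical structure.

\sm

{\rm b)} In an arbitrary uniformly locally finite plane, the subplanes that are
translation planes or dual translation planes have bounded order.

\sm

{\rm c)} An infinite uniformly locally finite plane is $(P,\ell)$-transitive for at
most one flag $(P,\ell)$.
\end{theorem}

The theorem is derived from the following estimate for finite planes.

\begin{theorem}\label{th:finite}
Let $\Pi$ be a translation plane of order $q=p^d$, where $p$ is prime. Let $m$ be
the largest order of a subplane of $\Pi$ generated by at most five points. Then
$q\le(d^2+1)^{2m}$. In particular,
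$$
m\ge\frac{\log q}{2\log\bigl(1+(\log_2q)^2\bigr)}.
$$
\end{theorem}

Thus for each $m$ there are only finitely many finite translation planes in which
all subplanes generated by five points have order $\le m$.

\begin{theorem}\label{th:quad}
A uniformly locally finite translation quadrangle is finite. In particular, no
infinite translation quadrangle is $\omega$-categorical.
\end{theorem}

{\sc Remark.} Five points in Theorem \ref{th:finite} cannot be replaced by four: in
the plane over $\F_{2^d}$ each frame generates a subplane of order $2$. The word
`uniformly' in Theorem \ref{th:main} cannot be omitted, as the plane over the
algebraic closure of $\F_p$ shows.
\hfill$\boxtimes$

\sm

{\sc Remark.} We do not settle Question \ref{q:main} in full. Theorem
\ref{th:main}.c excludes all classes of the Lenz classification \cite{Lenz} except
class I (no transitive flags) and class II (one transitive flag). For these two
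classes the question remains open.
\hfill$\boxtimes$

\sm

{\bf\punct Remarks on the method.}
A translation plane of order $p^d$ is given by a set $\Sigma$ of $p^d-1$ invertible
matrices of size $d$ with invertible differences. Uniform local finiteness bounds
the orders of the ratios $a^{-1}b$, where $a,b\in\Sigma$. For longer products the
bound depends on the length, so we get no bound on the exponent of the group
generated by $\Sigma$. Also $\Sigma\cup\{0\}$ need not be a linear space, so the
Chevalley--Warning theorem is not applicable.

Instead we regard $\Sigma$ as a set with few distances, the `distance' between $a$
and $b$ being a polynomial that annihilates $a^{-1}b$ on a fixed vector. Then we
apply the linear independence argument of Koornwinder \cite{Koo} and Delsarte,
Goethals, Seidel \cite{DGS}; modular arguments of this kind are known from Frankl
and Wilson \cite{FW}. It shows that $|\Sigma|$ is at most polynomial in $d$, whereas
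the axioms of a plane make it exponential.

\section{Preliminaries: systems of subgroups}

{\bf\punct Translations of closed sets.}
To treat planes and quadrangles together, we set $B_i:=A_i$ in the case of a plane.
In both cases
$$
A_i\subset B_i,\qquad T=B_i\oplus A_j\quad\text{for $i\ne j$}.
$$
So for $i\ne j$ the cosets $t+B_i$ and $s+A_j$ have a unique common element. We
denote it by
$$
[t,s]_{ij}.
$$
Notice that $t\mapsto[t,0]_{ij}$ is the projection of $T$ to $A_j$ along $B_i$.

\begin{lemma}\label{l:shift}
Let $I_0\subset I$, $|I_0|\ge3$. Let $T_0\subset T$ be a finite set that contains
$0$ and is closed under the operations $[\cdot,\cdot]_{ij}$ for all distinct
$i,j\in I_0$. Then $T_0+\alpha=T_0$ for any $j\in I_0$ and any
$\alpha\in A_j\cap T_0$.
\end{lemma}

{\sc Proof.} Choose distinct $i,k\in I_0\setminus\{j\}$. Let $s\in T_0$, and set
$t:=[0,s]_{ik}\in T_0$. Then $t\in B_i$ and $s-t\in A_k\subset B_k$. Therefore
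$$
t+\alpha=[\alpha,t]_{ij}\in T_0,\qquad s+\alpha=[t+\alpha,s]_{kj}\in T_0.
$$
Thus $T_0+\alpha\subset T_0$. Since $T_0$ is finite, the two sets coincide.
\hfill$\square$

\sm

{\bf\punct Partitions of abelian groups.}
The next statement is classical; we include its short proof.

\begin{lemma}\label{l:partition}
Let a finite abelian group $G$ be a union of subgroups with pairwise zero
intersections, at least two of which are nonzero. Then $G$ is a linear space over
some $\F_p$.
\end{lemma}

{\sc Proof.} Take $x\in G$ of prime order $p$, and let $C$ be the subgroup of our
collection containing $x$. Let $y\notin C$, say $y\in C'$. Then $x+y\notin C'$, so
$x+y\in C''$ for some $C''\ne C'$. Hence $py=p(x+y)\in C'\cap C''=0$. Since
$C\ne G$, the elements $y\notin C$ generate $G$. So $pG=0$.
\hfill$\square$

\sm

{\bf\punct Structure of the paper.}
Section \ref{s:operators} contains an inequality for families of operators over
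$\F_p$. In Section \ref{s:planes} we apply it to planes and prove Theorems
\ref{th:finite} and \ref{th:main}. Theorem \ref{th:quad} is proved in Section
\ref{s:quad}.

\section{Families of operators with small invariant subspaces\label{s:operators}}

{\bf\punct The inequality.}

\begin{proposition}\label{pr:bound}
Let $V$, $U$ be linear spaces over $\F_p$ of dimensions $d,d'\ge1$. Fix a nonzero
$v\in V$, a scalar $c\in\F_p$, and an integer $m\ge2$. Consider linear operators
$$
Q_i:V\to U,\qquad P_i:U\to V,\qquad\text{where $i\in J$},
$$
such that:

\sm

{\rm 1)} $P_iQ_i=c\cdot1$ for all $i$;

\sm

{\rm 2)} $P_iQ_j-c\cdot1$ is invertible for $i\ne j$;

\sm

{\rm 3)} for $i\ne j$ the vector $v$ lies in a $P_iQ_j$-invariant subspace having at
most $m$ elements.

\sm

\noindent Then $|J|<(dd'+1)^{2m}$.
\end{proposition}

{\sc Remark.} The bound must depend on the dimensions. Let $p$ be odd, and let
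$\gamma_1,\dots,\gamma_n$ be pairwise anticommuting matrices with $\gamma_i^2=1$.
They exist for each $n$, and $(\gamma_i\gamma_j)^2=-1$ for $i\ne j$. So the
operators $P_i=Q_i=\gamma_i$ satisfy 1)--3) with $c=1$ and $m=p^2$.
\hfill$\boxtimes$

\sm

{\bf\punct Proof of Proposition \ref{pr:bound}.}
We can assume that $|J|\ge2$. Then $m\ge p$ by 3). Let $k\ge1$ be the largest
integer with $p^k\le m$.

\sm

{\sc Step 1.}

\begin{lemma}\label{l:phi}
There is a polynomial $\varphi\in\F_p[z]$ of degree $<2m$ such that
$\varphi(c)\ne0$ and $\varphi$ is divisible by each polynomial $\chi$ satisfying
$\deg\chi\le k$, $\chi(c)\ne0$.
\end{lemma}

{\sc Proof.} Consider the Carlitz polynomial
$$
\Lambda(z)=\prod_{r=1}^k\bigl(z^{p^r}-z\bigr),\qquad
\deg\Lambda=p+\dots+p^k<2p^k\le2m.
$$
An irreducible polynomial $g$ of degree $e$ divides $z^{p^r}-z$ whenever $e$ divides
$r$. So $g^{\lfloor k/e\rfloor}$ divides $\Lambda$. Consequently, each nonzero
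polynomial of degree $\le k$ divides $\Lambda$. The scalar $c$ is a simple root of
each of the $k$ factors, and we set $\varphi(z):=\Lambda(z)/(z-c)^k$.
\hfill$\square$

\sm

{\sc Step 2.} Let $i\ne j$. Denote by $\chi$ the characteristic polynomial of the
restriction of $P_iQ_j$ to the subspace given by 3). Then $\deg\chi\le k$, and
$\chi(c)\ne0$ by 2). So $\chi$ divides $\varphi$. By the Cayley--Hamilton theorem
and condition 1),
\begin{equation}
\varphi(P_iQ_j)\,v=
\begin{cases}0,&\text{if $i\ne j$;}\\ \varphi(c)\,v,&\text{if $i=j$.}\end{cases}
\label{eq:delta}
\end{equation}

{\sc Step 3.} Choose a linear functional $\lambda$ on $V$ with $\lambda(v)=1$. For
$i\in J$ define a function on $\Hom(V,U)$ by
$$
F_i(Z):=\lambda\bigl(\varphi(P_iZ)\,v\bigr).
$$
It is a polynomial of degree $\le2m-1$ in the $dd'$ matrix elements of $Z$. By
(\ref{eq:delta}), we have $F_i(Q_j)=0$ for $i\ne j$ and $F_i(Q_i)\ne0$. Therefore
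the polynomials $F_i$ are linearly independent. Their number does not exceed the
number of monomials of degree $\le2m-1$ in $dd'$ variables, which is at most
$(dd'+1)^{2m-1}$.
\hfill$\square$

\section{Translation planes\label{s:planes}}

{\bf\punct Finite subplanes.}
Let $\Pi$ be a translation plane, finite or infinite, given by (\ref{eq:spread}).

\begin{lemma}\label{l:subplane}
Let $\Pi_0$ be a finite subplane containing the point $0$ and the line
$\ell_\infty$. Set $T_0:=\Pi_0\cap T$, $I_0:=\Pi_0\cap I$. Then $T_0$ is a subgroup,
and $\Pi_0$ is the translation plane determined by the subgroups $A_i\cap T_0$,
where $i\in I_0$.
\end{lemma}

{\sc Proof.} We have $|I_0|\ge3$. The lines of $\Pi_0$ other than $\ell_\infty$ are
precisely the lines $t+A_i$ with $t\in T_0$, $i\in I_0$. Intersecting them, we see
that $T_0$ is closed under the operations $[\cdot,\cdot]_{ij}$ for distinct
$i,j\in I_0$.

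Let $\alpha\in T_0$ be nonzero. The line joining $0$ and $\alpha$ belongs to
$\Pi_0$, so $\alpha\in A_j$ for some $j\in I_0$. By Lemma \ref{l:shift},
$T_0+\alpha=T_0$. Thus $T_0$ is a subgroup, and it is covered by the subgroups
$A_j\cap T_0$, where $j\in I_0$. The projections $t\mapsto[t,0]_{ij}$ preserve
$T_0$, so $T_0=(A_i\cap T_0)\oplus(A_j\cap T_0)$.
\hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:finite}.}
{\sc Step 1.} By Lemma \ref{l:partition}, $T$ is a linear space over $\F_p$. There
are $q+1$ subspaces $A_i$, and each has $q$ elements. We identify $T$ with
$V\oplus V$, where $V=\F_p^d$, in such a way that two of these subspaces are
$V\oplus0$ and $0\oplus V$. Denote by $X,Y\in I$ the corresponding points of
$\ell_\infty$.

Each of the remaining subspaces is complementary to both summands. So it is the
graph
$$
\{(x,ax):\ x\in V\}
$$
of an operator $a\in\GL(V)$. We get a set $\Sigma\subset\GL(V)$ of $q-1$ operators.
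Different graphs have zero intersection, so $b-a$ is invertible for distinct
$a,b\in\Sigma$.

\sm

{\sc Step 2.} Fix a nonzero $v\in V$. For distinct $a,b\in\Sigma$ consider the five
points
$$
(0,0),\quad X,\quad Y,\quad(v,av),\quad(v,bv).
$$
The first four form a frame. So the five points generate a subplane $\Pi_{ab}$, and
its order is $\le m$. It contains $\ell_\infty$, the lines $V\oplus0$ and
$0\oplus V$, and the graphs of $a$ and $b$. Set
$$
W:=\{x\in V:\ (x,0)\in\Pi_{ab}\}.
$$
By Lemma \ref{l:subplane}, $W$ is a subspace. The number of its elements is the
order of $\Pi_{ab}$. Projecting $(v,av)$ from $Y$ to $V\oplus0$, we get $v\in W$.

Let $x\in W$. We project $(x,0)$ from $Y$ to the graph of $b$, then from $X$ to the
graph of $a$, and then from $Y$ to $V\oplus0$:
$$
(x,0)\mapsto(x,bx)\mapsto(a^{-1}bx,bx)\mapsto(a^{-1}bx,0).
$$
All these points lie in $\Pi_{ab}$. Hence $W$ is invariant with respect to
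$a^{-1}b$.

\sm

{\sc Step 3.} We apply Proposition \ref{pr:bound} with
$$
U=V,\qquad J=\Sigma,\qquad P_a=a^{-1},\qquad Q_a=a,\qquad c=1.
$$
Condition 1) is obvious. Condition 2) holds because $a^{-1}b-1=a^{-1}(b-a)$, and 3)
was verified in Step~2. We obtain $q-1<(d^2+1)^{2m}$. The second inequality of the
theorem follows, since $d\le\log_2q$.
\hfill$\square$

\sm

{\bf\punct Proof of Theorem \ref{th:main}.}
Let a plane $\Pi$ satisfy (\ref{eq:ulf}). Suppose that a finite subplane of order
$q$ is a translation plane. By Theorem \ref{th:finite},
\begin{equation}
q\le\bigl(1+(\log_2q)^2\bigr)^{2f(5)},
\label{eq:q}
\end{equation}
so $q$ is bounded in terms of $f(5)$. Condition (\ref{eq:ulf}) is self-dual, and
therefore (\ref{eq:q}) also holds for finite subplanes that are dual translation
planes.

\sm

a) Suppose that $\Pi$ is an infinite translation plane. The point $0$, the line
$\ell_\infty$, a frame, and any finite set of further points generate a finite
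subplane. Such subplanes have arbitrarily large orders. By Lemma \ref{l:subplane}
they are translation planes, and this contradicts (\ref{eq:q}). The statement on
$\omega$-categoricity follows from Subsection \ref{ss:def}.b.

\sm

b) A subplane of $\Pi$ is uniformly locally finite. So the subplanes in question are
finite by a), and we apply (\ref{eq:q}).

\sm

c) We use the following known result: {\it a finite plane that is
$(P,\ell)$-transitive for two different flags is a translation plane or a dual
translation plane}. It is the combination of the Lenz classification \cite{Lenz}
(see \cite{Dem}, Sect.~3.1) with the non-existence of finite planes of Lenz class
III, whose proof was completed by Hering and Kantor \cite{HK}.

Let $\Pi$ be $(P,\ell)$-transitive, and let $\Pi_0$ be a finite subplane containing
$P$ and $\ell$. We claim that $\Pi_0$ is $(P,\ell)$-transitive. Take points
$x,y\in\Pi_0$ outside $\ell$ lying on a line through $P$, and let $g$ be the
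$(P,\ell)$-elation of $\Pi$ sending $x$ to $y$. Let $z\in\Pi_0$ be a point outside
the lines $\ell$ and $Px$. Then $gz$ is the intersection of $Pz$ with the line
joining $y$ and $xz\cap\ell$, so $gz\in\Pi_0$. Replacing the pair $(x,y)$ by
$(z,gz)$, we get the same conclusion for the points of $\Pi_0$ on $Px$. Thus $g$
preserves $\Pi_0$, which proves the claim.

Now suppose that $\Pi$ is infinite and has two transitive flags. It has finite
subplanes of arbitrarily large orders containing both flags. They are translation
planes or dual translation planes, and this contradicts (\ref{eq:q}).
\hfill$\square$

\section{Translation quadrangles\label{s:quad}}

Here we prove Theorem \ref{th:quad}. We keep the notation of Subsection
\ref{ss:def}.d. Fix two different elements of $I$, denote them by $1$ and $2$, and
fix a nonzero $v\in A_1$.

\sm

{\bf\punct Finite closed sets.}

\begin{lemma}\label{l:quad}
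Let $\mathcal X$ be a finite closed set containing the points $\infty$, $0$, $v$,
the lines $1$, $2$, and at least one more line from $I$. Set
$$
T_0:=\mathcal X\cap T,\quad I_0:=\mathcal X\cap I,\quad
A_i^0:=A_i\cap T_0,\quad B_i^0:=B_i\cap T_0.
$$

{\rm a)} $T_0$ is a subgroup, and $T_0=B_i^0\oplus A_j^0$ for distinct $i,j\in I_0$.

\sm

{\rm b)} $|T_0|\le|I_0|^3$.

\sm

{\rm c)} $T_0$ is a linear space over some $\F_p$.
\end{lemma}

{\sc Proof.} a) Let $t,s\in T_0$, and let $i,j\in I_0$ be distinct. Set
$r:=[t,s]_{ij}$. The incidence graph contains the following paths of length $3$:
$$
(t,\ t+A_i,\ t+B_i,\ i),\qquad(t+B_i,\ r+A_i,\ r,\ s+A_j).
$$
The first path shows that $t+A_i$ and $t+B_i$ belong to $\mathcal X$. Similarly,
$s+A_j\in\mathcal X$. The second path then shows that $r\in T_0$. So Lemma
\ref{l:shift} is applicable. Denote by $T'$ the subgroup generated by all $A_j^0$
with $j\in I_0$. We get $T_0+T'=T_0$, and in particular $T'\subset T_0$.

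Next, let $i\in I_0$ and $t\in T_0\setminus B_i$. By (\ref{eq:K3}), we have
$t=\alpha+\beta$, where $\alpha\in A_i$, $0\ne\beta\in A_j$, and
$j\in I\setminus\{i\}$. The paths
$$
(t,\ t+A_j,\ \alpha,\ A_i),\qquad(\infty,\ j,\ t+B_j,\ t+A_j)
$$
show that $\alpha\in T_0$ and $j\in I_0$. Hence also $\beta=[t,0]_{ij}\in T_0$. Thus
for each $i\in I_0$,
\begin{equation}
T_0\setminus B_i^0\ \subset\bigcup_{j\in I_0\setminus\{i\}}
\bigl(A_i^0+(A_j^0\setminus\{0\})\bigr)\ \subset\ T'.
\label{eq:cover}
\end{equation}
Since $v\notin B_2$, for any $t\in T_0$ one of the elements $t$, $t+v$ lies in
$T_0\setminus B_2^0$. Also $v\in T'$, so $t\in T'$. Therefore $T_0=T'$ is a
subgroup. The projections $t\mapsto[t,0]_{ij}$ preserve it, and this gives the
decompositions.

\sm

b) Any two subgroups $A_j^0$, $A_k^0$ with $j,k\in I_0$ have a common complement
$B_i^0$ in $T_0$. So they all have the same order $h$, and $h\ge2$ because
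$v\in A_1^0$. Let $n:=|I_0|$. Counting elements in (\ref{eq:cover}), we get
$$
|T_0|\,(1-1/h)\le(n-1)\,h\,(h-1),\qquad\text{i.e.,}\qquad|T_0|\le(n-1)h^2.
$$
On the other hand, $h^3\le|T_0|$ by (\ref{eq:K2}). Hence $h\le n-1$ and
$|T_0|\le(n-1)^3$.

\sm

c) Let $i\in I_0$. By (\ref{eq:cover}), the group $T_0/A_i^0$ is the union of the
images of $B_i^0$ and of the subgroups $A_j^0$, where $j\in I_0\setminus\{i\}$. By
(\ref{eq:K1}) and (\ref{eq:K2}), these images have pairwise zero intersections, and
the image of each $A_j^0$ has order $h$. By Lemma \ref{l:partition}, $T_0/A_i^0$ is
a linear space over some $\F_p$. The prime $p$ does not depend on $i$, since $h$ is
a power of $p$. Finally, $T_0$ embeds into $T_0/A_1^0\oplus T_0/A_2^0$.
\hfill$\square$

\sm

{\bf\punct End of the proof of Theorem \ref{th:quad}.}
Let the quadrangle satisfy (\ref{eq:ulf}), and let $\mathcal X$ be as in Lemma
\ref{l:quad}. Set
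$$
V:=A_1^0,\qquad U:=T_0,\qquad J:=I_0\setminus\{1,2\},\qquad c:=0.
$$
For $i\in J$ let $Q_i:V\to U$ be the restriction to $V$ of the projection to $A_i^0$
along $B_2^0$. Let $P_i:U\to V$ be the projection to $A_1^0$ along $B_i^0$. We verify
the conditions of Proposition \ref{pr:bound}.

\sm

1) Since $A_i\subset B_i$, we have $P_iQ_i=0$.

\sm

2) Let $i\ne j$. The subspaces $A_1^0$ and $A_j^0$ are complements of $B_2^0$, so
$Q_j$ is a bijection $A_1^0\to A_j^0$. They are also complements of $B_i^0$, so
$P_i$ restricts to a bijection $A_j^0\to A_1^0$. Thus $P_iQ_j$ is invertible.

\sm

3) Let $i\ne j$. We apply Lemma \ref{l:quad}.a to the closed subset of $\mathcal X$
generated by the seven elements $\infty$, $0$, $v$, $1$, $2$, $i$, $j$. Its
intersection with $T$ is a subgroup of $T_0$ of order $\le f(7)$. This subgroup is
preserved by the projections defining $Q_j$ and $P_i$. So its intersection with
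$A_1$ is a $P_iQ_j$-invariant subspace containing $v$ and having at most $f(7)$
elements.

\sm

Let $n=|I_0|$. By Lemma \ref{l:quad}.b, the dimensions of $V$ and $U$ are at most
$3\log_2n$. Proposition \ref{pr:bound} gives
$$
n-2<\bigl(1+9(\log_2n)^2\bigr)^{2f(7)}.
$$
So $n$ and $|T_0|\le n^3$ are bounded in terms of $f(7)$. By (\ref{eq:ulf}), each
finite subset of $T\cup I$ is contained in some $\mathcal X$ of this kind. Hence $T$
and $I$ are finite, and so is the quadrangle.
\hfill$\square$

\begin{thebibliography}{99}

\bibitem{And}
J.~Andr\'e, {\it \"Uber nicht-Desarguessche Ebenen mit transitiver
Translationsgruppe}, Math. Z. 60 (1954), 156--186.

\bibitem{Bal}
J.~T.~Baldwin, {\it An almost strongly minimal non-Desarguesian projective plane},
Trans. Amer. Math. Soc. 342 (1994), 695--711.

\bibitem{Cam}
P.~J.~Cameron, {\it Oligomorphic permutation groups}, Cambridge University Press,
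1990.

\bibitem{CHL}
G.~Cherlin, L.~Harrington, A.~H.~Lachlan, {\it $\aleph_0$-categorical,
$\aleph_0$-stable structures}, Ann. Pure Appl. Logic 28 (1985), 103--135.

\bibitem{DGS}
P.~Delsarte, J.~M.~Goethals, J.~J.~Seidel, {\it Spherical codes and designs},
Geom. Dedicata 6 (1977), 363--388.

\bibitem{Dem}
P.~Dembowski, {\it Finite geometries}, Springer, 1968.

\bibitem{FW}
P.~Frankl, R.~M.~Wilson, {\it Intersection theorems with geometric consequences},
Combinatorica 1 (1981), 357--368.

\bibitem{HK}
C.~Hering, W.~M.~Kantor, {\it On the Lenz--Barlotti classification of projective
planes}, Arch. Math. 22 (1971), 221--224.

\bibitem{Ike}
K.~Ikeda, {\it A note on generic projective planes}, Notre Dame J. Formal Logic 43
(2002), 249--254.

\bibitem{Koo}
T.~H.~Koornwinder, {\it A note on the absolute bound for systems of lines},
Indag. Math. 38 (1976), 152--153.

\bibitem{Lenz}
H.~Lenz, {\it Kleiner Desarguesscher Satz und Dualit\"at in projektiven Ebenen},
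Jber. Deutsch. Math.-Verein. 57 (1954), 20--31.

\bibitem{PT}
S.~E.~Payne, J.~A.~Thas, {\it Finite generalized quadrangles}, 2nd ed., European
Mathematical Society, 2009.

\bibitem{Wag}
F.~O.~Wagner, {\it Relational structures and dimensions}, in: Automorphisms of
first-order structures, Oxford University Press, 1994, 153--180.

\end{thebibliography}

\end{document}
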